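\documentclass[twocolumn,prl,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Why four dimensions, not six, is the threshold for barriers in the cubic theory of Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading barrier for nucleating one pure state of an Ising spin glass inside another, in the cubic replica field theory at weak coupling $g$. For a droplet of radius $L$ it grows as $L^{d-4}/g^2$ in dimensions $d>4$, and it vanishes for $d\le4$. Upper and lower bounds agree. The lower bound survives the quartic term that breaks replica symmetry. The finite barrier previously reported for $d<6$ comes from an inadmissible saddle point: for $d\le 6$ every admissible saddle point is spatially uniform.
\end{abstract}

\maketitle

Whether Parisi's replica symmetry breaking (RSB) \cite{mpv} or the droplet picture \cite{droplet} describes short-range spin glasses remains unsettled. RSB needs pure states that thermal fluctuations cannot convert into one another, so it is natural to ask how high the barriers between them are. Moore \cite{moore} addressed this in the cubic replica field theory at small coupling $g$. He found an instanton with finite action of order $1/g^2$ for $d<6$, identified this action with the barrier, and concluded that RSB is impossible below six dimensions.

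A different approach was opened by Franz, Parisi and Virasoro (FPV) \cite{fpv}, who constrained the overlap of two real copies of the system. Their variational estimate for a planar interface, refined in Ref.~\cite{afp}, is proportional to $y^{3/4}L^{d-5/2}$, where $y$ is the quartic coupling. Simulations in $d=3$ support this exponent \cite{prism}. The estimate vanishes at $y=0$, however, so it does not give the term of order $1/g^2$ that Moore sought. The two-copy cubic theory has been studied at the critical point \cite{bfp}.

Here we solve the barrier problem of the cubic theory in the ordered phase, allowing all Parisi functions and all overlap profiles. We show that there is no instanton, that the barrier is of order $L^{d-4}/g^2$ for $d>4$ and zero for $d\le 4$, and that the lower bound persists for $y>0$. As in Refs.~\cite{moore,fpv}, we work with the replica functional at saddle-point level. Our statements are proved for that functional. They are not theorems about the lattice model.

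The functional is \cite{hlc,bm}
\begin{align}
\frac{F}{k_BT}=\int d^dr\Big[&\frac12\sum_{\alpha<\beta}\big((\nabla Q_{\alpha\beta})^2-\tau Q_{\alpha\beta}^2\big)\nonumber\\
&-w\sum_{\alpha<\beta<\gamma}Q_{\alpha\beta}Q_{\beta\gamma}Q_{\gamma\alpha}\Big],
\label{F}
\end{align}
with $\tau>0$ and $g^2=w^2\tau^{d/2-3}$. We measure positions $x$ in units of $\tau^{-1/2}$ and overlaps in units of $\tau/2w$. The free energy then has the prefactor $1/4g^2$.

For two copies we use the FPV ansatz. The $2n\times2n$ matrix has diagonal blocks $Q$ and off-diagonal blocks $P$, both of Parisi form, with $Q_{aa}=0$ and $P_{aa}=p(x)$. The field $p$ is the local overlap of the copies. The matrix decomposes into $Q\pm P$, which have diagonal elements $\pm p$ and Parisi functions $q_\pm(u,x)$, $0\le u\le1$. Since overlaps form Gram matrices, $q_\pm$ must be nonnegative and nondecreasing in $u$. Bounded functions with these properties will be called admissible.

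Write $\langle\cdot\rangle=\int_0^1du$. For a Parisi matrix with zero diagonal, as $n\to0$, ${\rm tr}\,Q^2/n\to-\langle q^2\rangle$ and ${\rm tr}\,Q^3/n$ tends to
\begin{equation}
\mathcal C[q]=\int_0^1du\Big[uq(u)^3+3q(u)\int_0^uq(u')^2du'\Big].
\end{equation}
With $t_\pm=1\pm p$, Eq.~(\ref{F}) becomes
\begin{align}
\frac{F}{nk_BT}&=\frac1{4g^2}\int d^dx\Big[\frac16+\frac{e_++e_-}{4}\Big],\label{dens}\\
e_\pm&=(\nabla t_\pm)^2-\langle(\nabla q_\pm)^2\rangle+t_\pm\langle q_\pm^2\rangle\nonumber\\
&\quad-\tfrac13\big(\mathcal C[q_\pm]+t_\pm^3\big).\nonumber
\end{align}
The uniform solutions $q_\pm=1\pm p$ with $|p|\le1$ all have $e_\pm=0$. At $p=1$ the copies occupy the same pure state, and at $p=-1$ they occupy spin-reversed states. The values in between are what remains of Parisi's continuum of overlaps as $y\to0$.

We look first for instantons. The stationarity conditions are
\begin{align}
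K_\pm q_\pm(u)&=-\frac12\int_0^u[q_\pm(u)-q_\pm(u')]^2du',\label{ELq}\\
-\nabla^2p&=p-\tfrac14\langle q_+^2-q_-^2\rangle,\label{ELp}
\end{align}
where $K_\pm=-\nabla^2-t_\pm+\langle q_\pm\rangle$ are the replicon operators at $u=0$. The Parisi functions must maximize the free energy, so an admissible saddle point must also have $K_\pm\ge0$. This is automatic when $q_\pm(0,x)>0$, because $K_\pm$ then has a positive zero mode. A single copy is the special case $p=0$, $q_+=q_-$.

For one copy with replica symmetry, Eq.~(\ref{ELq}) reads $-\nabla^2q=q(1-q)$. Setting $q=1-\Phi$ gives $\nabla^2\Phi=\Phi-\Phi^2$, the equation of Ref.~\cite{moore}. In its mechanical analogue the particle must start with nonnegative potential energy $\Phi^3/3-\Phi^2/2$, so $\Phi(0)\ge3/2$. Hence $q\le-1/2$ at the center of that instanton, although $q$ is an averaged squared magnetization. Also $K_\pm\Phi=-\Phi$, so its replicon is unstable. Neither RSB nor a second copy repairs this.

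\emph{Result 1. For $d\le6$, the only admissible saddle points with bounded $p$ are the uniform ones, $q_\pm=1\pm p$. For $d>6$, the same holds among those that approach one of these uniform solutions at infinity with square-integrable gradient.}

The proof uses a test-function argument of the kind familiar for stable solutions of elliptic equations \cite{farina}. Write $f^+=\max(f,0)$. Suppose that $K=-\nabla^2-V\ge0$, that $V$ and $f$ are bounded, and that
\begin{equation}
Kf\le-cf^2\quad\text{wherever }f>0,
\label{sub}
\end{equation}
with $c>0$. We claim that $f\le0$. For compactly supported $\zeta$, the quadratic form of $K$ on $\zeta f^+$ equals $\int[(f^+)^2(\nabla\zeta)^2+\zeta^2f^+Kf]$. Therefore
\begin{equation}
c\int(f^+)^3\zeta^2\le\int(f^+)^2(\nabla\zeta)^2 .
\label{cacc}
\end{equation}
Take $\zeta=\varphi(x/X)^3$, where the smooth function $\varphi\ge0$ equals one for $|x|\le1$ and zero for $|x|\ge2$. By H\"older's inequality the right side is at most a constant times
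\[
X^{(d-6)/3}\Big(\int_{X<|x|<2X}(f^+)^3\zeta^2\Big)^{2/3}.
\]
Thus $\int(f^+)^3\zeta^2=O(X^{d-6})$, which proves the claim for $d<6$. For $d=6$ it shows that $(f^+)^3$ is integrable. The integral over the shell then tends to zero, and the claim again follows. For $d>6$ we assume that $f\to0$ at infinity and $\nabla f\in L^2$. Hardy's inequality gives $\int f^2/x^2<\infty$, so the right side of Eq.~(\ref{cacc}) tends to zero here too.

We apply the claim three times. First, let $0<u'<u$ and $f=q_\pm(u)-q_\pm(u')\ge0$. Equation (\ref{ELq}) and monotonicity give $K_\pm f\le-u'f^2/2$. So $f=0$, and $q_\pm$ do not depend on $u$.

Second, put $\rho=(q_++q_-)/2$ and $\eta=p-(q_+-q_-)/2$. Then $K_\pm=-\nabla^2-(1-\rho)\mp\eta$, and Eqs.~(\ref{ELq}) and (\ref{ELp}) combine into $-\nabla^2\eta=(1-\rho)\eta$. Hence $K_\pm(\pm\eta)=-\eta^2$, and $\eta=0$.

Third, we now have $K_+=K_-=K$ and $K\rho=0$. Both functions $f=\pm(1-\rho)$ obey $Kf=-f$, and being bounded they satisfy Eq.~(\ref{sub}). So $\rho=1$. The functions $q_\pm$ are then bounded and harmonic, hence constant, which proves Result 1.

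With no instanton available, the barrier has to be found from its definition. The cost of an overlap profile is $k_BT\,G[p]/4g^2$, where
\begin{equation}
G[p]=\frac14\sup_{q_\pm}\int d^dx\,(e_++e_-).
\end{equation}
This is the type of functional that controls the probability of overlap profiles in models of long but finite range \cite{ft}. We take $p-1$ bounded, in the Sobolev space $H^1$, and zero for $|x|\ge R$. When $R=\infty$ any compact support is allowed. The supremum runs over admissible $q_\pm$ whose deviations from $(q_+,q_-)=(2,0)$ are square integrable together with their gradients.

Let one copy record the initial state while the other evolves. Fix $0<\theta\le\pi$. We say that a droplet of radius $L$ has formed when the mean of $p$ over $|x|<L$ is at most $\cos\theta$. The case $\theta=\pi$ is reversal of the spins. The barrier is
\begin{equation}
\frac{B(L,R)}{k_BT}=\frac1{4g^2}\inf_{\rm paths}\ \sup_{0\le s\le1}G[p_s],
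\end{equation}
where the path $p_s$ is continuous in $H^1$ and leads from $p_0\equiv1$ to such a droplet.

To state the answer, define
\begin{equation}
I[p]=\frac12\int d^dx\,\frac{(\nabla^2p)^2}{1-p^2}
=\frac14\sum_\pm\int d^dx\,\frac{(\nabla^2t_\pm)^2}{t_\pm},
\label{I}
\end{equation}
with $0/0=0$. Let $c_d(\Lambda)$ be the infimum of $I$ over profiles with $p-1\in H^2$, $|p|\le1$, $p=1$ for $|x|\ge\Lambda$, and mean at most $\cos\theta$ on the unit ball.

\emph{Result 2. (a) In every dimension, as $L\to\infty$ at fixed $\Lambda=R/L\ge2$,}
\begin{equation}
\frac{B}{k_BT}=\big[c_d(\Lambda)+o(1)\big]\frac{L^{d-4}}{4g^2},\qquad 0<c_d(\Lambda)<\infty .
\label{main}
\end{equation}
\emph{(b) For $d>4$ there are positive constants $A_1,A_2$, depending only on $d$ and $\theta$, such that for all large $L$ and all $2L\le R\le\infty$,}
\begin{equation}
A_1L^{d-4}\le g^2B/k_BT\le A_2L^{d-4}.
\label{two}
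\end{equation}
\emph{(c) For $d\le4$, $B(L,\infty)=0$ for every $L$. In $d=4$, as $\Lambda\to\infty$,}
\begin{equation}
c_4(\Lambda)=\frac{4\pi^2\theta^2+o(1)}{\ln\Lambda}.
\label{four}
\end{equation}

The first step is to eliminate the dependence on $u$ exactly. Let $b(u)^2=u^{-1}\int_0^uq^2$, so that $b\le q$. Since $(2u^2b^3)'=ub^3+3ubq^2$,
\begin{equation}
\mathcal C[q]=2\langle q^2\rangle^{3/2}+\int_0^1u\,(q-b)^3du\ge2\langle q^2\rangle^{3/2}.
\end{equation}
Also $(\nabla\langle q^2\rangle^{1/2})^2\le\langle(\nabla q)^2\rangle$ by the Schwarz inequality. Replacing $q_\pm(u)$ by $\langle q_\pm^2\rangle^{1/2}$ therefore cannot decrease $e_\pm$. It follows that $4G=\Gamma[t_+]+\Gamma[t_-]$, where
\begin{equation}
\Gamma[t]=\sup_{q\ge0}\int\Big[(\nabla t)^2-(\nabla q)^2-\frac{(t-q)^2(t+2q)}3\Big].
\label{Gamma}
\end{equation}

We need three bounds on $\Gamma$. The choice $q=t^+$ gives
\begin{equation}
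\Gamma[t]\ge\frac13\int[(-t)^+]^3\ge0 .
\label{neg}
\end{equation}
The choice $q=(t+\chi)^+$, for any bounded $\chi\in H^1$, gives
\begin{equation}
\Gamma[t]\ge-\int\Big[2\nabla t\cdot\nabla\chi+t\chi^2+(\nabla\chi)^2+\frac23|\chi|^3\Big].
\label{low}
\end{equation}
To check this, note that $|\nabla q|\le|\nabla(t+\chi)|$. Where $t+\chi\ge0$, the last term in Eq.~(\ref{Gamma}) contributes $-t\chi^2-2\chi^3/3$. Elsewhere it contributes $-t^3/3$, which exceeds $-t\chi^2-2|\chi|^3/3$ by $(t+|\chi|)^2(2|\chi|-t)/3\ge0$.

The third bound holds when $t\ge0$ and $p-1\in H^2$:
\begin{equation}
\Gamma[t]\le\int\frac{(\nabla^2t)^2}{t}\min\{3,\,1+12\beta\},\quad\beta=\frac{|\nabla^2t|}{t^2}.
\label{up}
\end{equation}
To derive it, write $q=t+\chi$ with $\chi\ge-t$, integrate by parts, and drop $-(\nabla\chi)^2$. The remaining integrand is $2\chi\nabla^2t-\chi^2(t+2\chi/3)$. On the set $t=0$ we have $\nabla^2t=0$ almost everywhere, so the integrand is not positive there. Elsewhere $t+2\chi/3\ge t/3$. This gives the factor $3$, and it shows that the integrand is negative unless $|\chi|\le6\beta t$. In that range $t+2\chi/3\ge t(1-4\beta)$. Finally $(1-4\beta)^{-1}\le1+12\beta$ for $\beta\le1/6$, while for larger $\beta$ the minimum equals $3$.

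The upper bounds on $B$ now follow from straight paths. Take a profile $p=1-v$ allowed in $c_d(\Lambda)$ with $I[p]<\infty$, and put $p_s(x)=1-sv(x/L)$. For both $t_-=sv$ and $t_+=2-sv$, the right side of Eq.~(\ref{up}) is nondecreasing in $s$. At $s=1$ we have $\beta\to0$ pointwise in the rescaled variable as $L\to\infty$. Dominated convergence gives $\sup_sG[p_s]\le(I[p]+o(1))L^{d-4}$, which is the upper bound in Eq.~(\ref{main}). The factor $3$ gives, for every $L$,
\begin{equation}
B/k_BT\le3c_d(R/L)\,L^{d-4}/4g^2 .
\label{allL}
\end{equation}

Profiles of finite $I$ exist. Take $p=\cos\vartheta(|x|)$, for which the integrand of $I$ is $[\nabla^2\vartheta+(\nabla\vartheta)^2\cot\vartheta]^2/2$. It is bounded if $\vartheta$ falls from $\pi$ at $|x|=1$ to $0$ at $|x|=2$, approaching both values quadratically. Since $c_d$ is nonincreasing, Eq.~(\ref{allL}) yields the upper bound in Eq.~(\ref{two}). Dilating this profile by $\Lambda/2$ gives $c_d(\Lambda)=O(\Lambda^{d-4})$, so $B(L,\infty)=0$ for $d<4$. Positivity of $c_d(\Lambda)$ follows from $I\ge\frac12\int(\nabla^2p)^2$ and the Poincar\'e inequality in the ball of radius $\Lambda$.

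For the lower bound in Eq.~(\ref{main}), let $p_L$ be the end points of nearly optimal paths, so that $G[p_L]=O(L^{d-4})$. Put $\tilde p_L(x)=p_L(Lx)$. Equation (\ref{neg}) gives $\int[(|\tilde p_L|-1)^+]^3=O(L^{-4})$. From any sequence of sizes we can therefore extract a subsequence along which $\tilde p_L-1$ converges weakly in $L^3$. The limit $p$ satisfies $|p|\le1$, the boundary condition, and the constraint on the mean.

Insert $\chi=L^{-2}\psi(x/L)$ in Eq.~(\ref{low}), with $\psi$ smooth and compactly supported. The last two terms are $O(L^{d-6})$, and the first two are linear in $t$. Hence
\begin{equation}
\liminf\,4L^{4-d}G[p_L]\ge\sum_\pm\sup_\psi\int t_\pm(2\nabla^2\psi-\psi^2),
\end{equation}
where $t_\pm$ now refer to the limit. Let $S$ be one of these suprema. Optimizing over multiples of $\psi$ gives $(\int t\nabla^2\psi)^2\le S\int t\psi^2$. By the Riesz representation theorem, $\nabla^2t=tf$ for some $f$ with $\int tf^2\le S$. Thus $p-1\in H^2$, and the right side is at least $4I[p]\ge4c_d(\Lambda)$. This proves (a).

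The lower bound in (b) must hold however far the droplet spreads. For $d>4$ define
\begin{equation}
\omega=\frac{\kappa}{(1+x^2)^{\gamma}},\quad\gamma=\frac{d-1}3>1,\quad\kappa=2\gamma(\gamma-1).
\end{equation}
Differentiation gives
\[
-\nabla^2\omega=2\kappa\gamma\,\frac{d+(\gamma-1)x^2}{(1+x^2)^{\gamma+2}}\ge\frac{\kappa^2}{(1+x^2)^{\gamma+1}},
\]
and consequently
\begin{equation}
\sigma\equiv-2\nabla^2\omega-\omega^2\ge\kappa^2(1+x^2)^{-\gamma-1}.
\label{sigma}
\end{equation}
In particular $\sigma\ge\lambda\equiv\kappa^22^{-\gamma-1}$ on the unit ball. The functions $\omega^2$, $(\nabla\omega)^2$, $\omega^3$ and $\sigma^{3/2}$ are all integrable.

Put $\omega_L=L^{-2}\omega(x/L)$ and $\sigma_L=L^{-4}\sigma(x/L)$. Use Eq.~(\ref{low}) with $t=v=1-p$ and $\chi=-\omega_L$. It gives
\begin{align}
\Gamma[v]&\ge\int v\sigma_L-O(L^{d-6})\nonumber\\
&\ge\frac{\lambda}{L^4}\int_{|x|<L}v-\int\sigma_L(-v)^+-O(L^{d-6}).
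\end{align}
Young's inequality bounds $\sigma_L(-v)^+$ by $\frac13[(-v)^+]^3+\frac23\sigma_L^{3/2}$. By Eq.~(\ref{neg}), its integral is at most $\Gamma[v]+O(L^{d-6})$. Since $4G\ge\Gamma[v]$, every droplet obeys
\begin{equation}
G[p]\ge\tfrac18\lambda V_d(1-\cos\theta)L^{d-4}-O(L^{d-6}).
\label{div}
\end{equation}
Here $V_d$ is the volume of the unit ball, and the error depends on neither $p$ nor $R$. This completes (b).

In $d=4$, convexity of $I$ lets us average over rotations and take $p$ radial. With primes denoting derivatives in $\ell=\ln|x|$,
\begin{equation}
I=\pi^2\int\frac{j^2\,d\ell}{1-p^2},\qquad j=p''+2p'.
\end{equation}
For an upper bound choose $p=\cos[\theta h(\ell/\ln\Lambda)]$. Here $h$ falls from $1$ to $0$ on $[0,1]$ and is constant outside. It is linear except on short quadratic pieces that bring its slope to zero at the ends. Then $I\ln\Lambda\to4\pi^2\theta^2\int h'^2$, and $\int h'^2$ can be made arbitrarily close to one. With Eq.~(\ref{allL}) this shows that $B(L,\infty)=0$.

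For the converse, regularity at the origin gives the convolution $2p'=\nu*j$. The kernel is $\nu(\ell)=2e^{-2\ell}$ for $\ell>0$ and zero otherwise, so $\int\nu=\int\nu^2=1$. Put $\delta=\sqrt I/\pi$. Then $|p'|\le\delta/2$. This implies $\nu*(1-p^2)\le1-p^2+\delta$ and, by the constraint on the mean, $p|_{\ell=0}\le\cos\theta+\delta$. The Schwarz inequality gives $4p'^2\le(1-p^2+\delta)\,\nu*[j^2/(1-p^2)]$. Dividing, integrating, and using the Schwarz inequality again on $0<\ell<\ln\Lambda$, we find for small $\delta$
\begin{equation}
I\ge\frac{4\pi^2}{\ln\Lambda}\Big(\int_{\cos\theta+\delta}^1\frac{dp}{\sqrt{1-p^2+\delta}}\Big)^2 .
\end{equation}
For near minimizers $\delta\to0$ as $\Lambda\to\infty$, and the integral tends to $\theta$. This proves Eq.~(\ref{four}) and completes Result 2.

One might suspect that the divergence disappears once replica symmetry is actually broken. Add $-(y/4)\sum_{\alpha<\beta}Q_{\alpha\beta}^4$ to the rescaled functional, with $0<y<1/12$. In Ref.~\cite{moore} this coupling is generated by loops and is of order $g^2$. The square bracket in Eq.~(\ref{dens}) gains the terms
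\begin{equation}
\frac y{32}\langle q_+^4+6q_+^2q_-^2+q_-^4\rangle-\frac y4p^4 .
\end{equation}
The Parisi solution has a plateau of width $m=\sqrt{1-12y}$ and height $q_M=(1-m)/6y$, so that $q_M-3yq_M^2=1$. Let $G_y[p]$ be the cost, defined as before, relative to the uniform state $p=q_M$. Like FPV, we now consider only profiles within the range of equilibrium overlaps.

\emph{Result 3. Let $d>4$ and $|p|\le q_M$, with $p=q_M$ outside a bounded region. If the mean of $p$ over $|x|<L$ is at most $q_M-\varepsilon$, then}
\begin{equation}
G_y[p]\ge\frac m4\Big[\lambda V_d\,\varepsilon L^{d-4}-L^{d-6}\int(\nabla\omega)^2\Big].
\label{quartic}
\end{equation}

It suffices to exhibit a trial function. For constant $p$, FPV \cite{fpv} give the stationary solution $q_\pm=q\pm\hat p$, with $\hat p(u)={\rm sgn}(p)\min(u/3y,|p|)$ and
\begin{equation}
q(u)=\begin{cases}u/3y,&u<3y|p|,\\ |p|,&3y|p|<u<6y|p|,\\ u/6y,&6y|p|<u<1-m,\\ q_M,&u>1-m.\end{cases}
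\end{equation}
Its free-energy density does not depend on $p$. (Negative $p$ is obtained by exchanging $q_+$ and $q_-$.) Insert $p(x)$ in this solution. As FPV observed, the gradient terms cancel: $|\nabla q|=|\nabla p|$ on a $u$ interval of length $3y|p|$, and $|\nabla\hat p|=|\nabla p|$ on one of length $1-3y|p|$. This trial function therefore has zero cost.

On the plateau, $q_-=v\equiv q_M-p$ and $q_+=2q_M-v$. Lower $q_-$ there to $a=(v-\omega_L)^+$, and then rearrange $q_-$ in increasing order of $u$ at each $x$. The result is admissible. It also has $q\le q_M$, so it stays where the quartic truncation is meaningful.

We may evaluate the functional before rearranging, provided that $\mathcal C$ is written as
\begin{equation}
\mathcal C=\frac14\iint du\,du'\big(|q(u)+q(u')|^3+|q(u)-q(u')|^3\big).
\end{equation}
Indeed, rearrangement preserves this expression and the moments of $q_-$. It cannot decrease $\langle q_+^2q_-^2\rangle$, because $q_+$ is nondecreasing. It cannot increase $\langle(\nabla q_-)^2\rangle$, because it is a contraction in $L^2(du)$. So it can only raise the free energy.

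Let $W(a)$ be the part of the density without gradients. Stationarity gives $W'(v)=0$. For $0\le a\le v$,
\begin{align}
\frac{W''(a)}m&=\frac{1-p}2+\frac{3y}8(q_+^2+a^2)-ma\nonumber\\
&\quad-\frac12\int_0^{1-m}\!\max\{a,q_-(u)\}\,du\nonumber\\
&\ge-\frac{1+m}4\,v\ge-\frac v2 .
\end{align}
We used $1-p=v-3yq_M^2$, $q_+^2\ge4q_M^2-4q_Mv$, $6yq_M=1-m$ and $q_-\le v$. Hence $W(a)-W(v)\ge-mv\omega_L^2/4$. The gradient terms change by $\frac m4[(\nabla v)^2-(\nabla a)^2]$, which is at least $\frac m4[2\nabla v\cdot\nabla\omega_L-(\nabla\omega_L)^2]$. Adding the two contributions gives
\[
G_y\ge\frac m4\int\big[v\sigma_L-(\nabla\omega_L)^2\big].
\]
Since $v\ge0$, Eq.~(\ref{sigma}) now yields Eq.~(\ref{quartic}). The bound is uniform as $y\to0$, so the divergence does not depend on the order of the limits $y\to0$ and $L\to\infty$.

Both four and six are critical dimensions of a quadratic nonlinearity. The instanton of Ref.~\cite{moore} exists below the Sobolev threshold, $d=6$. The barrier is instead controlled by positive solutions of the inequality $-2\nabla^2\omega\ge\omega^2$, which exist in all of space only for $d>4$ \cite{qs}. Near $p=0$, Eq.~(\ref{I}) corresponds to a propagator $1/k^4$ at wavevector $k$. The same power is known from the Gaussian theory of the zero-overlap sector \cite{dkt}, and Eq.~(\ref{I}) extends it to finite amplitude.

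The conclusion of Ref.~\cite{moore} is thus changed in both directions. For $4<d<6$, its own functional gives a barrier that grows without bound with the droplet, so there is no critical nucleus. For $d\le4$, the term of order $1/g^2$ vanishes in an infinite system. In the marginal case of a reversed droplet in $d=4$, it is asymptotically $\pi^4k_BT/[g^2\ln(R/L)]$.

This vanishing does not exclude RSB in three or four dimensions. Comparison with the FPV estimate suggests that their law takes over beyond $L\sim y^{-1/2}$, a crossover that we have not proved. Nor have we controlled loop corrections, so we do not claim that RSB exists below six dimensions. What is established is that, in the weak-coupling saddle-point theory, finite barriers cannot be the reason for it to fail at six.

\end{document}
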